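# Factorization envelopes of arbitrary Lie conformal algebras and Bruegmann's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the homology of the factorization envelope of an arbitrary Lie conformal superalgebra $L$ on every open set $U\subset\mathbb C$. It is
$$\Lambda^\bullet\big(H^1_c(U)\otimes L_{\rm tor}\big)\otimes \mathbf FV(L)(U),$$
where $\mathbf FV(L)$ is Bruegmann's factorization algebra of the enveloping vertex algebra. This removes the freeness and positivity hypotheses from a theorem of Nishinaka. The twisted version proves the bornological form of Bruegmann's conjecture on the Kac–Moody factorization algebra, and its Virasoro analogue. We also show that $\mathbf F$ is a fully faithful left adjoint of the Costello–Gwilliam extraction functor, and we determine its essential image.

## 1. Introduction

### 1.1 Setting

We work in the framework of [N]. Let $\mathsf{CVS}$ be the category of complete separated convex bornological spaces, with completed tensor product $\hat\otimes$. "Closed" and "dense" are meant bornologically. Homology means cycles modulo the closure of the boundaries. Abstract vector spaces carry the fine bornology. A map into $X\in\mathsf{CVS}$ is holomorphic (continuous, smooth) if it is locally so as a map into the Banach space $X_B$ spanned by a bounded Banach disk $B$.

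All spaces may be superspaces. Formulas are written for even elements and extended by the Koszul rule. "Graded" means either $\mathbb Z$-graded, with rotation group $\mathbb T=S^1$, or $\frac12\mathbb Z$-graded, with $\mathbb T=\mathrm{Spin}(2)$. For the rotation by $\theta$ we write $q=e^{i\theta}$ and $q^\Delta=e^{i\Delta\theta}$. We put $\mathcal D(U)=C_c^\infty(U)$ and $dm=dz\wedge d\bar z/2\pi i$, and we also write $dm$ for the product measure on $\mathbb C^n$.

A prefactorization algebra $G$ is a *factorization algebra* if it has two further properties.

- It is *multiplicative*: $\mathbb C\to G(\varnothing)$ and $G(U)\hat\otimes G(U')\to G(U\sqcup U')$ are isomorphisms.
- It is a *Weiss cosheaf*: $G(U)$ is the coequalizer of $\bigoplus G(U_i\cap U_j)\rightrightarrows\bigoplus G(U_i)$ for every open cover such that each finite subset of $U$ lies in some $U_i$.

**Envelopes.** Let $L$ be a Lie conformal superalgebra, $V(L)$ its enveloping vertex algebra, and $L_{\rm tor}$ its $\mathbb C[T]$-torsion submodule. The dg Lie algebra $\mathcal L(U)=L^\bullet_{\mathbb C,\partial_z}(U)$ of [N] is $\bar\partial:\mathcal L^0\to\mathcal L^1$. Both terms are the cokernel in $\mathsf{CVS}$ of $\partial\otimes1+1\otimes T$ on $\mathcal D(U)\otimes L$; we suppress $d\bar z$. The bracket is
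$$[f\otimes a,g\otimes b]=\sum_{k\ge0}\tfrac1{k!}(\partial^kf)g\otimes a_{(k)}b .$$
The factorization envelope is the Chevalley–Eilenberg complex $C(U)=\mathrm{Sym}(\mathcal L(U)[1])$. We write $H_\bullet(U)$ for its homology. For $x\in\mathcal L^0$ and $y_j\in\mathcal L^1$,
$$d(xy_2\cdots y_n)=-(\bar\partial x)y_2\cdots y_n+\sum_j y_2\cdots[x,y_j]\cdots y_n. \tag{1}$$
Translations act on the envelope. If $L$ is graded, so do rotations; on $\mathcal L^1$ they act by $\psi(z)\otimes a\mapsto q^{\Delta(a)}\psi(q^{-1}z)\otimes a$.

A 2-cocycle $\omega$ of $L$ defines a central extension $\hat L=L\oplus\mathbb C\mathsf C$. It also defines the twisted envelope $C^\omega(U)=\mathrm{Sym}(\mathcal L(U)[1])\otimes\mathbb C[c]$, in which the bracket of $\mathcal L^0$ with $\mathcal L^1$ has the extra term
$$c\sum_k\tfrac1{k!}\,\omega_{(k)}(a,b)\int(\partial^kf)g\,dm .$$
Other normalizations, including that of [N], differ by rescaling $c$. For $\ell\in\mathbb C$ put
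$$C^{\omega,\ell}=C^\omega/(c-\ell),\qquad V^{\omega,\ell}=V(\hat L)/(\mathsf C_{(-1)}-\ell)V(\hat L).$$
The homologies are denoted $H^\omega_\bullet$ and $H^{\omega,\ell}_\bullet$. When $L$ is graded we take $\omega$ graded, so that $\mathsf C$ has weight $0$.

**Extraction.** Let $G$ be a $\mathbb T\ltimes\mathbb C$-equivariant prefactorization algebra, with translations $\sigma_z$. Let $D_r$ be the disc of radius $r\le\infty$ about $0$. One calls $G$ *amenably holomorphic* if:

- (i) the product in $G(D_r)$ of translates $\sigma_{z_i}x_i$ of fixed $x_i\in G(D_{r_i})$ is holomorphic in $(z_i)$, wherever the closed translated discs are disjoint and lie in $D_r$;
- (ii) the weight spaces $G(D_r)_\Delta$ vanish for $\Delta\ll0$;
- (iii) the maps $G(D_r)_\Delta\to G(D_{r'})_\Delta$ are bijective for $r<r'$.

By [N, Theorems 1 and 2], $\mathbf VG=\bigoplus_\Delta G(D_r)_\Delta$ is then a graded vertex algebra. Its vacuum $\mathbf 1$ is the unit, and $Y(a,z)b$ is the Laurent expansion of the product of $\sigma_za$ and $b$. The proof there uses (ii) only to deduce:

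- (ii′) each of these Laurent expansions has finitely many negative powers.

We call $G$ *meromorphic* if it satisfies (i), (ii′) and (iii). For $a_i\in\mathbf VG$ and distinct $z_i\in U$, let $\langle a_1(z_1)\cdots a_n(z_n)\rangle_G\in G(U)$ be the product of the $\sigma_{z_i}a_i$, with each $a_i$ represented on a small disc.

### 1.2 Previously known results

Costello and Gwilliam [CG] introduced extraction and recovered the affine vertex algebras from factorization envelopes. Williams [W] treated the Virasoro algebra. The most general result of this kind is due to Nishinaka.

> **Theorem** ([N, Theorems 4 and 5]). Suppose that $L$ is nonnegatively graded and
>
> $(*)$ $L$ is freely generated over $\mathbb C[T]$ by a graded subspace.
>
> Then $H_\bullet$ and $H^\omega_\bullet$ are amenably holomorphic, with vertex algebras $V(L)$ and $V(\hat L)$.

This identifies the weight spaces on discs. Under the same hypotheses, [N] also shows that the higher homology vanishes. Non-chiral, supersymmetric and free-field developments appear in [V], [Y1] and [Y2].

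In the other direction, Bruegmann [B2] attached to every $\mathbb Z$-graded vertex algebra $V$ a factorization algebra $\mathbf FV$ with $\mathbf V\mathbf FV\cong V$. He conjectured that $\mathbf FV^\kappa(\mathfrak g)$ is quasi-isomorphic to the Kac–Moody factorization algebra of [CG], in differentiable vector spaces. As an alternative formulation he proposed an isomorphism with its zeroth homology in $\mathsf{CVS}$.

The September 2026 version of [N] lists two problems as open:

1. Characterize a class of factorization algebras on which $\mathbf F$ and $\mathbf V$ are inverse equivalences.
2. Decide whether $\mathbf F$ agrees with the envelope construction in the affine and Virasoro cases.

### 1.3 New results

In §3 we extend $\mathbf F$ to vertex superalgebras with no grading. Put $Z(U)=\ker(\bar\partial:\mathcal L^0(U)\to\mathcal L^1(U))$. Call a complex *b-exact* in a given degree if every bounded set of cycles of that degree is the image of a bounded set under the differential.

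**Theorem A.** *Let $L$ be any Lie conformal superalgebra, and let $U\subset\mathbb C$ be open.*

1. *There is an isomorphism of prefactorization algebras $\mathbf FV(L)\cong H_0$.*
2. *Likewise $\mathbf FV^{\omega,\ell}\cong H_0^{\omega,\ell}$. There is also a morphism $\mathbf FV(\hat L)\to H_0^\omega$ which is an isomorphism on every nonempty connected open set.*
3. *We have $Z(U)\cong H^1_c(U;\mathbb C)\otimes L_{\rm tor}$. For every $n$, multiplication*
$$\Lambda^nZ(U)\otimes H_0(U)\longrightarrow H_n(U)$$
*is an isomorphism in $\mathsf{CVS}$. The same holds for $H^\omega$ and $H^{\omega,\ell}$.*
4. *If $L$ is free over $\mathbb C[T]$, the augmented complex $C(U)\to H_0(U)\to0$ is b-exact in all degrees. So are its twisted versions.*

*The maps in (1) and (2) are translation equivariant. They are $\mathbb T\ltimes\mathbb C$-equivariant if $L$ is graded.*

**Corollary B.** *For every graded $L$, the prefactorization algebras $H_\bullet$ and $H_\bullet^\omega$ are meromorphic, with vertex algebras $V(L)$ and $V(\hat L)$. If $L$ is nonnegatively graded, they are amenably holomorphic, so Nishinaka's theorem holds without $(*)$. For such $L$, condition $(*)$ is equivalent to the vanishing of $H_n(U)$ for all $n>0$ and all $U$.*

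**Corollary C.** *The Kac–Moody and Virasoro factorization algebras, formed in $\mathsf{CVS}$ at a fixed level or central charge, are b-exact resolutions of Bruegmann's factorization algebras of the corresponding universal vertex algebras.*

Corollary C answers the second problem and proves the bornological form of Bruegmann's conjecture. The differentiable form is discussed in Remark 7.1. The next theorem answers the first problem.

**Theorem D.** *The functor $\mathbf F$, from graded vertex algebras to meromorphic prefactorization algebras with equivariant morphisms, is fully faithful and left adjoint to $\mathbf V$. Its essential image consists of the meromorphic factorization algebras $G$ with the following property.*

**(G)** *For each $r<\infty$, every bounded subset of $G(D_r)$ lies in a finite sum of sets*
$$\Big\{\int_K\langle a_1(z_1)\cdots a_n(z_n)\rangle_G\,d\nu(z)\ :\ \|\nu\|\le1\Big\},$$
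*where $n\geq 0$, $a_i\in\mathbf VG$, $K\subset\mathrm{Conf}_n(D_r)$ is compact, and $\nu$ runs over complex measures on $K$.*

*Condition (G) cannot be omitted, even for amenably holomorphic factorization algebras.*

**Method.** We show that $H_0(U)$ and $\mathbf FV(L)(U)$ corepresent the same functor of vector-valued correlation functions. Describing vertex algebras by correlation functions is a classical idea [FBZ, GG]. Theorem A is an analytic relative of Beilinson and Drinfeld's computation of the chiral homology of chiral envelopes on compact curves [BD, §4.8]. To extend correlation functions across the diagonals we use the regularized integral of Li and Zhou [LZ], which Gui and Li [GL] applied to chiral homology.

We freely use the bornological Cauchy theory and identity theorem of [N, §3]. We also use that $\hat\otimes$ preserves colimits and that $\mathcal D(U)^{\hat\otimes n}=\mathcal D(U^n)$; see [N, §5.3].

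## 2. Analytic lemmas

Fix $X\in\mathsf{CVS}$. Give the space $\mathcal O'(\Omega)$ of analytic functionals the equicontinuous bornology. By Hahn–Banach, its bounded sets are represented by norm-bounded sets of measures on a fixed compact set.

**Lemma 2.1.** *Let $\Omega=\mathrm{Conf}_n(U)$. Composition with $z\mapsto\delta_z$ identifies bounded linear maps $\mathcal O'(\Omega)\to X$ with holomorphic maps $\Omega\to X$.*

*Proof.* By Cauchy's estimates, $z\mapsto\delta_z$ is holomorphic. The functional represented by $\nu$ is $\int\delta_z\,d\nu$. So a bounded linear map is determined by its values on the $\delta_z$.

Given a holomorphic $f$, send this functional to $\int f\,d\nu$. To see that this is well defined, suppose that $\nu$ annihilates $\mathcal O(\Omega)$. Since $\Omega$ is Stein, the holomorphic hull of $\operatorname{supp}\nu$ is compact. Near this hull, $f$ is holomorphic into one Banach space $X_B$. By the Oka–Weil theorem, $\nu$ annihilates $\lambda\circ f$ for every $\lambda\in X_B'$. Hence $\int f\,d\nu=0$. The resulting map is clearly bounded. ∎

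**Lemma 2.2.** *Let $f:\mathrm{Conf}_n(U)\to X$ be holomorphic, with removable singularities in each variable when the others are fixed. Then $f$ extends holomorphically to $U^n$.*

*Proof.* Given $p\in U^n$, choose small pairwise disjoint circles $\gamma_i$ centered at $p_i$. For $z\in\mathrm{Conf}_n(U)$ near $p$, Cauchy's formula in one variable at a time gives
$$f(z)=\frac1{(2\pi i)^n}\int_{\gamma_1\times\dots\times\gamma_n}\frac{f(\zeta)\,d\zeta}{\prod_i(\zeta_i-z_i)}.$$
The torus is compact in $\mathrm{Conf}_n(U)$, so the right side is holomorphic near $p$. ∎

An *$X$-valued distribution* on an open set $\Omega\subset\mathbb C^n$ is a bounded linear map $\mathcal D(\Omega)\to X$. A *bump* is a radial $\rho\in\mathcal D(\mathbb C)$ with $\int\rho\,dm=1$. Put $\rho_z(\zeta)=\prod_i\rho(\zeta_i-z_i)$.

**Lemma 2.3 (Weyl's lemma).** *Let $u$ be an $X$-valued distribution with $u\circ\bar\partial_i=0$ for all $i$. Then $u(\psi)=\int\psi f\,dm$ for a unique holomorphic $f$. Moreover $f(z)=u(\rho_z)$ for every bump of sufficiently small support.*

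*Proof.* Let $\rho$ be supported in $|z|\le\varepsilon$. Let $\Omega_\varepsilon$ be the set of centers of closed $\varepsilon$-polydiscs contained in $\Omega$. By Taylor's formula, $z\mapsto\rho_z$ is locally $C^1$ on $\Omega_\varepsilon$ into some $\mathcal D(\Omega)_B$. Indeed, one can take for $B$ the closed disked hull of its derivatives of order at most two over a compact neighborhood. Thus $f_\rho(z)=u(\rho_z)$ is $C^1$. It satisfies the Cauchy–Riemann equations, so it is holomorphic.

Take convolutions with respect to $dm$. The function $h=\rho*z^{-1}-z^{-1}$ is integrable, and it vanishes for $|z|>\varepsilon$ by the mean value property. In one variable, $\psi-\psi*\rho=\bar\partial(\psi*h)$. Applying this in each variable gives, for $\psi\in\mathcal D(\Omega_\varepsilon)$,
$$u(\psi)=u(\psi*\rho^{\otimes n})=\int\psi f_\rho\,dm .$$
A continuous function is determined by its distribution. So the $f_\rho$ agree on overlaps and glue to $f$. ∎

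Put $\Pi=\prod_{i<j}(z_i-z_j)$. For a Banach space $Y$, let $\mathcal M_n$ be the space of functions $g/\Pi^N$ with $g\in C_c^\infty(\mathbb C^n,Y)$ and $N\ge0$. For $F\in\mathcal M_n$ and distinct $z_2,\dots,z_n$, put
$$I_1F=\lim_{\varepsilon\to0}\int_{|z_1-z_j|>\varepsilon\ (j\ge2)}F\,dm(z_1).$$
The next lemma is a Banach-valued version of results of [LZ].

**Lemma 2.4.** *The limit exists, and $I_1F\in\mathcal M_{n-1}$. The iterated integral $I=I_n\cdots I_1:\mathcal M_n\to Y$ has the following properties.*

- (a) *$I(\partial_iF)=0$ for all $i$.*
- (b) *$I(F)=\int F\,dm$ if $F$ is absolutely integrable.*
- (c) *$I$ is invariant under permutations of the variables.*
- (d) *For fixed $N$ and fixed compact support, $\|I(g/\Pi^N)\|$ is bounded by a multiple of some $C^s$-norm of $g$.*

*In one variable, for $h\in C_c^\infty(\mathbb C,Y)$ and $k\ge0$,*
$$\mathrm{p.v.}\!\int\frac{\bar\partial h}{(z-w)^{k+1}}\,dm=\frac{\partial^kh(w)}{k!}.\tag{2}$$

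*Proof.* For smooth $h$ and $s\ge0$, the integral $\oint_{|t|=\varepsilon}h\,t^{-s}d\bar t$ tends to $0$. Indeed, a Taylor monomial $t^a\bar t^b$ contributes only when $a-s=b+1$, and then it contributes $O(\varepsilon^{2b+2})$. By Stokes' theorem, the principal value of a $\partial$-derivative therefore vanishes. Hence
$$\mathrm{p.v.}\!\int\frac{h}{(z-w)^{k+1}}\,dm=\frac1{k!}\int\frac{(\partial^kh)(w+t)}{t}\,dm(t).\tag{3}$$
This and the Cauchy–Pompeiu formula give (2).

By partial fractions in $z_1$, any $F$ is a finite sum of terms $r\,g\,(z_1-z_j)^{-s}$ with $s\ge0$. Here $g$ is a test function, and $r(z_2,\dots,z_n)$ is rational with poles on the diagonals. Formula (3) shows that $I_1F\in\mathcal M_{n-1}$. It also shows that on such a term $\partial_lI_1=I_1\partial_l$ for $l\ne1,j$, and $\partial_jI_1=I_1(\partial_1+\partial_j)$. Since $I_1\partial_1=0$, (a) follows by induction. Fubini's theorem gives (b).

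Continue with partial fractions in $z_2,z_3,\dots$. This writes $F$ as a finite sum of terms
$$g\prod_{i\in J}(z_i-z_{j(i)})^{-s_i},\qquad j(i)>i,\quad s_i\ge1.$$
The differences occurring in one term are part of a linear coordinate system. Integration by parts in these coordinates reduces every $s_i$ to $1$, and the resulting term is absolutely integrable. This proves (d). It also shows that (a) and (b) determine $I$, which proves (c). ∎

## 3. Correlators and Bruegmann's functor

Let $W$ be a vertex algebra or a Lie conformal algebra. Consider families $\varphi$ of holomorphic maps
$$\mathrm{Conf}_n(U)\ni z\longmapsto\varphi\big(a_1(z_1)\cdots a_n(z_n)\big)\in X\qquad(n\ge0),$$
multilinear in $a_i\in W$ and symmetric in the insertions $a_i(z_i)$. We write $A$ for a string of insertions. Consider the conditions
$$\begin{aligned}
&\text{(U)}&&\varphi(\mathbf 1(z)A)=\varphi(A),\\
&\text{(T)}&&\varphi((Ta)(z)A)=\partial_z\varphi(a(z)A),\\
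&(\mathrm O_k)&&\operatorname{Res}_{z=w}(z-w)^k\varphi(a(z)b(w)A)=\varphi((a_{(k)}b)(w)A).
\end{aligned}$$

A *correlator of a vertex algebra* is a family satisfying (U) and $(\mathrm O_k)$ for all $k\in\mathbb Z$. Then (T) holds, because $Ta=a_{(-2)}\mathbf 1$. A *correlator of a Lie conformal algebra* is a family satisfying (T) and $(\mathrm O_k)$ for $k\ge0$.

For a vertex algebra $V$, Bruegmann's space of expressions is
$$E(U)=\bigoplus_{n\ge0}\big(\mathcal O'(\mathrm{Conf}_nU)\otimes V^{\otimes n}\big)_{S_n}.$$
It is a prefactorization algebra under the external product. Each instance of (U) or $(\mathrm O_k)$, at fixed points, says that one element of $E(U)$ is sent to zero. Let $N(U)$ be the closed span of these elements, and define
$$\mathbf FV(U)=E(U)/N(U).$$
After Proposition 3.2 we check that this agrees with Bruegmann's definition.

Write $[a_1(z_1)\cdots a_n(z_n)]$ for the class of $\delta_z\otimes a_1\otimes\dots\otimes a_n$. By Lemma 2.1, $A\mapsto[A]$ is the universal correlator:
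$$\mathrm{Hom}(\mathbf FV(U),X)=\{X\text{-valued correlators of }V\text{ on }U\}.\tag{4}$$
The $[A]$ span a dense subspace. By the description of bounded sets in $\mathcal O'$, every bounded subset of $\mathbf FV(U)$ lies in a finite sum of bounded sets of the form
$$\Big\{\int_K[a_1(z_1)\cdots a_n(z_n)]\,d\nu:\|\nu\|\le1\Big\}.\tag{5}$$

**Proposition 3.1.** *$\mathbf FV$ is a translation-equivariant factorization algebra, with $[A]\cdot[A']=[AA']$. If $V$ is graded, it is $\mathbb T\ltimes\mathbb C$-equivariant via $a(z)\mapsto q^{\Delta(a)}a(qz+b)$.*

*Proof.* The product of a generator of $N(U)$ with point insertions in a disjoint open set is again a generator. By density, the product descends from $E$. The stated substitutions preserve (U) and $(\mathrm O_k)$, which gives equivariance.

Clearly $\mathbf FV(\varnothing)=\mathbb C$. On $U\sqcup U'$, the rule $AA'\mapsto[A]\otimes[A']$ is a correlator. By (4) it defines an inverse to the product.

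For a Weiss cover, the sets $\mathrm{Conf}_n(U_i)$ cover $\mathrm{Conf}_n(U)$, with intersections $\mathrm{Conf}_n(U_i\cap U_j)$. Each instance of an axiom can be checked in a single $U_i$. So compatible correlators glue uniquely, and (4) gives the cosheaf property. ∎

Now let $V$ be graded. We use the following standard fact ([B1], [FBZ, §4.5]). The weight-$\Delta$ component of $Y(a_1,z_1)\cdots Y(a_n,z_n)\mathbf 1$ converges for $|z_1|>\dots>|z_n|$ and continues to a $V_\Delta$-valued correlator $\mu_\Delta$ on $\mathbb C$. Let $\mathrm{ev}_\Delta:\mathbf FV(U)\to V_\Delta$ be the corresponding map. Let $\iota:V\to\mathbf FV(D_r)$ be $a\mapsto[a(0)]$. Then $\mathrm{ev}_\Delta\circ\iota$ is the projection onto $V_\Delta$.

**Proposition 3.2.** *Let $0<r\le\infty$.*

1. *On $\mathbf FV(D_r)$, the operator $P_\Delta=\int_{\mathbb T}q^{-\Delta}\sigma_q\,dq$, with normalized Haar measure, equals $\iota\circ\mathrm{ev}_\Delta$.*
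2. *The maps $\mathrm{ev}_\Delta$ are jointly injective on $\mathbf FV(D_r)$.*
3. *$\mathbf FV$ is meromorphic, and $\iota:V\to\mathbf V\mathbf FV$ is an isomorphism of graded vertex algebras.*

*Proof.* (1) Insert $\mathbf 1(0)$ and integrate over circles $r>|z_1|>\dots>|z_n|>0$, innermost first. By $(\mathrm O_k)$,
$$\frac1{(2\pi i)^n}\oint\prod_iz_i^{k_i}\,[a_1(z_1)\cdots a_n(z_n)]\,dz=\iota\big(a_{1(k_1)}\cdots a_{n(k_n)}\mathbf 1\big).$$
So, modulo the closure of $\iota(V)$, all Fourier coefficients of the universal correlator vanish on each such torus. These tori fill an open subset of the connected manifold $\mathrm{Conf}_n(D_r)$. By the identity theorem, $\iota(V)$ is dense.

By (5) and the compactness of $\mathbb T\cdot K$, every rotation orbit is continuous into a Banach space, and $P_\Delta$ is bounded. It agrees with $\iota\circ\mathrm{ev}_\Delta$ on $\iota(V)$, hence everywhere.

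(2) If all $\mathrm{ev}_\Delta x$ vanish, then all Fourier coefficients of $q\mapsto\sigma_qx$ vanish. Hence $x=0$.

(3) By (1), the weight spaces are exactly $\iota(V_\Delta)\cong V_\Delta$. This gives (iii). By (5), a product of translates is a finite sum of integrals of the translated universal correlator against fixed measures. This gives (i). Finally, $(\mathrm O_k)$ says that $[a(z)b(0)]$ has Laurent coefficients $\iota(a_{(k)}b)$. This gives (ii′) and shows that $\iota$ preserves the products. It preserves the vacuum by (U). ∎

**Agreement with Bruegmann's definition.** In [B2], $E$ is divided by the closed relations $N'$ generated, under extension and factorization products, by the kernels of the evaluation maps $E(D)\to\prod_\Delta V_\Delta$ on discs $D$.

By Proposition 3.2(2), this kernel is $N(D)$ when $D$ is centered at $0$. The same holds for any center. Indeed, evaluations have weights bounded below, and translation acts on such vectors by the invertible operator $e^{bT}$. Hence $N'\subset N$. Conversely, each generator of $N(U)$ is the product of a generator of $N(D)$, for a small disc $D$, with point insertions in disjoint discs. Hence $N=N'$.

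Evaluating on several disjoint discs at once gives the same relations. To see this, use multiplicativity and repeat the proof of (1) and (2), rotating each disc separately.

## 4. Proof of Theorem D

**The adjunction.** Let $G$ be meromorphic. We claim that $A\mapsto\langle A\rangle_G\in G(U)$ is a correlator of $\mathbf VG$.

Near a configuration $p$, it is a bounded multilinear function of the one-point functions $\langle a_i(z_i)\rangle_G$, taken in disjoint discs about the $p_i$. These are holomorphic by (i). Symmetry and (U) follow from the prefactorization axioms. To check $(\mathrm O_k)$, first multiply $a(z)$ and $b(w)$ in a small disc about $w$. There $(\mathrm O_k)$ is a translate of the definition of $a_{(k)}b$.

By (4) we obtain $\epsilon:\mathbf F\mathbf VG\to G$ with $\epsilon[A]=\langle A\rangle_G$. Checking on the elements $[A]$ shows that it is an equivariant morphism and that $\mathbf V(\epsilon)\circ\iota=\mathrm{id}$.

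Consider the map
$$\mathrm{Hom}(\mathbf FV,G)\to\mathrm{Hom}(V,\mathbf VG),\qquad f\mapsto\mathbf V(f)\circ\iota.$$
It is surjective, since $h$ is the image of $\epsilon\circ\mathbf F(h)$. It is injective, since each $[A]$ is a product of translates of elements of $\iota(V)$. Thus $\mathbf F$ is left adjoint to $\mathbf V$. The unit $\iota$ is invertible, so $\mathbf F$ is fully faithful.

**The image.** Each $\mathbf FV$ is a meromorphic factorization algebra satisfying (G), by §3 and (5). Conversely, let $G$ have these properties. We show that $\epsilon$ is invertible.

Suppose that $x\in\mathbf F\mathbf VG(D_r)$ and $\epsilon x=0$. Since $\epsilon$ is bounded and equivariant, $\epsilon P_\Delta x=0$. It is injective on weight spaces, so all $P_\Delta x$ vanish. Then $x=0$ by Proposition 3.2. By (G), every bounded set of $G(D_r)$ lies in the image of a bounded set. So $\epsilon$ is an isomorphism on $D_r$ for $r<\infty$. By translation and multiplicativity, it is an isomorphism on finite disjoint unions of such discs.

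These unions form a Weiss cover $\{U_i\}$ of any open set $U$. Hence $\epsilon$ has dense image on every open set, in particular on $U_i\cap U_j$. The maps
$$G(U_i)\xrightarrow{\ \epsilon^{-1}\ }\mathbf F\mathbf VG(U_i)\to\mathbf F\mathbf VG(U)$$
therefore agree on $G(U_i\cap U_j)$, and they glue to a map on $G(U)$. It is inverse to $\epsilon_U$, since both composites can be checked on the $U_i$.

**Necessity of (G).** Regard $\mathcal A=\mathbb C[[x]]$ as an ungraded commutative vertex algebra with $T=0$. Let $S^1$ act on it by $x\mapsto qx$. The factorization algebra $G=\mathbf F\mathcal A$ is equivariant via $a(z)\mapsto(q\cdot a)(qz+b)$.

On a disc, (T) makes every correlator constant. So the correlators are exactly the families $\lambda(a_1\cdots a_n)$, with $\lambda:\mathcal A\to X$ linear. Thus $G(D_r)=\mathcal A$, and $G$ is amenably holomorphic with $\mathbf VG=\mathbb C[x]$. On a disc, $\epsilon$ is the inclusion $\mathbb C[x]\subset\mathbb C[[x]]$, which is not surjective. ∎

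## 5. Extending correlators from $L$ to $V(L)$

Recall that $V(L)=U(\mathrm{Lie}L)\otimes_{U(\mathrm{Lie}_+L)}\mathbb C$. The Lie algebra $\mathrm{Lie}L$ is spanned by symbols $a_{[k]}$, linear in $a\in L$, with $k\in\mathbb Z$ and
$$(Ta)_{[k]}=-ka_{[k-1]},\qquad[a_{[k]},b_{[l]}]=\sum_{j\ge0}\binom kj(a_{(j)}b)_{[k+l-j]}.\tag{6}$$
The subalgebra $\mathrm{Lie}_+L$ is spanned by the symbols with $k\ge0$. We write $a$ for $a_{[-1]}\mathbf 1$; its modes are the $a_{[k]}$.

**Proposition 5.1.** *Every correlator $\varphi$ of $L$ on $U$ extends uniquely to a correlator $\Phi$ of $V(L)$ on $U$.*

*Proof.* **Construction.** Fix distinct $w_1,\dots,w_m\in U$. Let $\mathcal C$ be the superspace of $X$-valued correlators of $L$, of either parity, on $U\setminus\{w_1,\dots,w_m\}$. For $\chi\in\mathcal C$ put
$$(a^i_{[k]}\chi)(A)=\operatorname{Res}_{z=w_i}(z-w_i)^k\chi(a(z)A).$$
Locally in $A$, this is an integral over a fixed small circle. Hence it again lies in $\mathcal C$.

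Operators with different $i$ commute. The first relation in (6) follows by integration by parts. In $a^i_{[k]}b^i_{[l]}\chi$ the circle for $a$ surrounds the circle for $b$, and in the opposite product it lies inside. So the commutator, evaluated at $A$, is
$$\operatorname{Res}_{\zeta=w_i}(\zeta-w_i)^l\operatorname{Res}_{z=\zeta}(z-w_i)^k\chi(a(z)b(\zeta)A).$$
Expanding $(z-w_i)^k$ about $\zeta$ and using $(\mathrm O_j)$ for $j\ge0$ gives the second relation in (6). Thus $\mathcal C$ is a module over $(\mathrm{Lie}L)^{\oplus m}$.

The restriction of $\varphi$ is killed by $(\mathrm{Lie}_+L)^{\oplus m}$, because it is holomorphic at the $w_i$. So there is a unique module map $V(L)^{\otimes m}\to\mathcal C$, written $v\mapsto v\varphi$, that sends $\mathbf 1^{\otimes m}$ to $\varphi$. Define
$$\Phi(v_1(w_1)\cdots v_m(w_m))=\big((v_1\otimes\dots\otimes v_m)\varphi\big)(\varnothing).$$

When the $v_i$ are monomials in the modes, this is an integral of $\varphi$ over nested circles about the $w_i$, whose radii can be kept locally constant. So $\Phi$ is holomorphic. It is symmetric and satisfies (U). Conditions (U) and $(\mathrm O_k)$ force this integral formula, which proves uniqueness.

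By Cauchy's formula, applying $a^i_{[-1]}$ to a correlator that is defined across $w_i$ inserts $a(w_i)$. Hence $\Phi$ extends $\varphi$. For the same reason, for $a\in L$,
$$\Phi(a(z)v_1(w_1)\cdots v_m(w_m))=\big((v_1\otimes\dots\otimes v_m)\varphi\big)(a(z)).$$
So $(\mathrm O_k)$ holds for all $k\in\mathbb Z$ when the first argument lies in $L$.

**The general case of $(\mathrm O_k)$.** Let $V'$ be the space of $u\in V(L)$ such that all instances of all $(\mathrm O_k)$ with first argument $u$ hold. By (U), it contains $\mathbf 1$. It suffices to show that $a_{(p)}u\in V'$ for $a\in L$, $u\in V'$ and $p\in\mathbb Z$.

Take $w=0$ for ease of notation. For small $r_-<|z|<r_+$,
$$\Phi((a_{(p)}u)(z)v(0)A)=\frac1{2\pi i}\Big(\oint_{|\zeta|=r_+}-\oint_{|\zeta|=r_-}\Big)(\zeta-z)^p\,\Phi(a(\zeta)u(z)v(0)A)\,d\zeta .$$
Multiply by $z^k$ and take the residue at $z=0$. On each of the two tori, expand $(\zeta-z)^p$ in its uniformly convergent binomial series, and integrate the inner variable first. Since $a,u\in V'$, the result is $\Phi(y(0)A)$, where
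$$y=\sum_{j\ge0}(-1)^j\binom pj\Big(a_{(p-j)}u_{(k+j)}v-(-1)^pu_{(p+k-j)}a_{(j)}v\Big).$$
The Borcherds identity gives $y=(a_{(p)}u)_{(k)}v$, as required. ∎

By uniqueness, the elements $[a_1(z_1)\cdots a_n(z_n)]$ with all $a_i\in L$ span a dense subspace of $\mathbf FV(L)(U)$.

## 6. The zeroth homology

We have $C_0(U)=\mathrm{Sym}\,\mathcal L^1(U)$. Since $\hat\otimes$ preserves cokernels, a bounded linear map $C_0(U)\to X$ is the same as a family of $X$-valued distributions $u(a_1,\dots,a_n)$ on $U^n$ that is multilinear, symmetric, and satisfies
$$u(Ta_1,a_2,\dots)(\psi)=-u(a_1,a_2,\dots)(\partial_1\psi).\tag{7}$$
By (1) and the density of product test functions, the map factors through $H_0(U)$ exactly when
$$u(a_1,\dots,a_n)(\bar\partial_1\psi)=\sum_{j=2}^n\sum_{k\ge0}u(a_2,\dots,a_{1(k)}a_j,\dots,a_n)\Big(\frac{\partial_1^k\psi}{k!}\Big|_{z_1=z_j}\Big)\tag{8}$$
for all $\psi\in\mathcal D(U^n)$. Call such a family a *Ward family*.

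**Proposition 6.1.** *Restriction to the configuration spaces is a bijection from Ward families to correlators of $L$.*

*Proof.* **Restriction gives a correlator.** If $\psi$ is supported in $\mathrm{Conf}_n(U)$, the right side of (8) vanishes. By symmetry and Lemma 2.3, $u$ restricts to a family of holomorphic functions $\varphi$. Equation (7) gives (T).

Fix a configuration $(w,w_3,\dots,w_n)$. Let $\chi$ be a cutoff equal to $1$ near $w$ and supported in a small disc that avoids the $w_j$. Let $\eta(z_2,\dots,z_n)$ be a test function supported sufficiently near the configuration. For $k\ge0$, apply (8) to
$$\psi=\chi(z_1)(z_1-z_2)^k\eta .$$
Then $\bar\partial_1\psi$ is supported in $\mathrm{Conf}_n(U)$. By Stokes' theorem, the left side of (8) is
$$\int\eta\,\operatorname{Res}_{z_1=z_2}(z_1-z_2)^k\varphi(a_1(z_1)\cdots a_n(z_n))\,dm .$$
The right side is $u(a_{1(k)}a_2,a_3,\dots,a_n)(\eta)$. This proves $(\mathrm O_k)$.

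**Injectivity.** Suppose that $\varphi=0$, and assume inductively that $u$ vanishes on fewer than $n$ arguments. By (8) and symmetry, $u(a_1,\dots,a_n)\circ\bar\partial_i=0$ on all of $U^n$. By Lemma 2.3, this distribution is a holomorphic function on $U^n$. It vanishes on $\mathrm{Conf}_n(U)$, so it is zero.

**Surjectivity.** Let $\varphi$ be a correlator, and fix $a_1,\dots,a_n$. Choose $N$ such that $a_{i(k)}a_j=0$ for all $k\ge N$ and all $i,j$. By $(\mathrm O_k)$ and Lemma 2.2, $\Pi^N\varphi(a_1(z_1)\cdots a_n(z_n))$ is holomorphic on $U^n$. Near any compact subset of $U^n$, it is holomorphic into one Banach space. We may therefore define
$$u(a_1,\dots,a_n)(\psi)=I\big(\psi\cdot\varphi(a_1(z_1)\cdots a_n(z_n))\big).\tag{9}$$
By Lemma 2.4, this is a symmetric family of distributions that satisfies (7) and restricts to $\varphi$.

Fix distinct $z_2,\dots,z_n$. As a function of $z_1$, the correlator is the sum of a holomorphic function on $U$ and the polar part
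$$\sum_{j\ge2}\sum_{k\ge0}\frac{\varphi\big(a_2(z_2)\cdots(a_{1(k)}a_j)(z_j)\cdots a_n(z_n)\big)}{(z_1-z_j)^{k+1}} .$$
Multiply by $\bar\partial_1\psi$ and apply $I_1$. The holomorphic part contributes zero, and (2) evaluates the polar part. Applying $I_n\cdots I_2$ then gives exactly (8). ∎

**Proof of Theorem A(1).** Propositions 6.1 and 5.1, together with (4), give a bijection
$$\mathrm{Hom}(H_0(U),X)\cong\mathrm{Hom}(\mathbf FV(L)(U),X)$$
that is natural in $X$. By Yoneda's lemma it comes from an isomorphism $\mathbf FV(L)(U)\to H_0(U)$. By Lemma 2.3, for $a_i\in L$ this isomorphism is
$$[a_1(z_1)\cdots a_n(z_n)]\longmapsto\text{the class of }\prod_i\big(\rho(\cdot-z_i)\otimes a_i\big),\tag{10}$$
where $\rho$ is any sufficiently small bump. Formula (10) commutes with units, extensions, products and translations. Since $\rho$ is radial, it also commutes with rotations in the graded case. The elements on the left span a dense subspace, so these compatibilities hold everywhere. ∎

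**Proof of Theorem A(2).** Let $R$ be $\mathbb C[c]$ or $\mathbb C[c]/(c-\ell)$, and let $C^R$ and $H^R$ be the corresponding twisted envelope and its homology. Let $X$ be an $R$-module in $\mathsf{CVS}$.

A bounded $R$-linear map $C_0^R(U)\to X$ is a symmetric family $u$ on $L$ satisfying (7). Extend it symmetrically to $\hat L$ by
$$u(\mathsf C,a_2,\dots,a_n)(\psi)=c\,u(a_2,\dots,a_n)\Big(\int\psi\,dm(z_1)\Big).\tag{11}$$
The extension still satisfies (7). The map kills the twisted boundaries exactly when (8) holds for arguments in $L$, with the products taken in $\hat L$. In that case (8) holds for all arguments in $\hat L$. Indeed, if $a_1=\mathsf C$, both sides vanish. If another argument is $\mathsf C$, it can be integrated out by (11).

So $\mathrm{Hom}_R(H_0^R(U),X)$ is the set of Ward families of $\hat L$ satisfying (11). Under Proposition 6.1, condition (11) corresponds to
$$\varphi(\mathsf C(z)A)=c\,\varphi(A).\tag{12}$$
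One direction is restriction, and the other follows from (9). By the integral formula in Proposition 5.1, condition (12) passes to the extension to $V(\hat L)$. Hence
$$\mathrm{Hom}_R(H_0^R(U),X)=\{\text{correlators of }V(\hat L)\text{ on }U\text{ satisfying (12)}\}.\tag{13}$$

Suppose that $c=\ell$. By $(\mathrm O_{-1})$, a correlator satisfying (12) vanishes on the ideal $(\mathsf C_{(-1)}-\ell)V(\hat L)$. Conversely, every correlator of the quotient satisfies (12), by (U). Thus $\mathbf FV^{\omega,\ell}(U)\cong H_0^{\omega,\ell}(U)$.

Suppose that $R=\mathbb C[c]$. The identity of $H_0^\omega(U)$ gives, through (13) and (4), a map $\mathbf FV(\hat L)(U)\to H_0^\omega(U)$. Let $U$ be nonempty and connected. Since $T\mathsf C=0$ and the complement of a finite set in $U$ is connected, $[\mathsf C(z)A]$ is independent of $z$. The rule $A\mapsto[\mathsf C(z)A]$ is a correlator, so it defines a bounded operator $c$ on $\mathbf FV(\hat L)(U)$. A bounded linear map out of this $R$-module is $R$-linear exactly when its correlator satisfies (12). So this module also corepresents (13), and our map is an isomorphism.

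In both cases the map is given by (10), with insertions of $\mathsf C$ sent to $c$. As before, it is an equivariant morphism of prefactorization algebras. ∎

## 7. Higher homology

We use the following standard facts about nuclear Fréchet spaces.

- **(F1)** Bounded sets are relatively compact, so they lift along continuous surjections.
- **(F2)** The product $\hat\otimes$ is the completed projective tensor product [M, Chapter 1]. It preserves injections, since by nuclearity it is also the completed injective tensor product.
- **(F3)** For bounded complexes whose differentials have closed range, the natural map $H(A)\hat\otimes H(B)\to H(A\hat\otimes B)$ is an isomorphism, and the differentials of $A\hat\otimes B$ have closed range. This is Grothendieck's Künneth theorem [G].

### Proof of Theorem A(3)

**Step 1: exhaustion by Fréchet complexes.** Let $K\subset U$ range over compact surfaces with smooth boundary such that no component of $U\setminus K$ is relatively compact in $U$. These are cofinal among compact subsets: take a smooth compact neighborhood and fill in its holes. Let $M$ range over the finitely generated $\mathbb C[T]$-submodules of $L$ compatible with parity.

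Let $\mathcal D_K$ be the space of smooth functions supported in $K$, with $T$ acting as $-\partial$. Put
$$\mathcal L_{K,M}=\big(\mathcal D_K\otimes_{\mathbb C[T]}M\xrightarrow{\ \bar\partial\ }\mathcal D_K\otimes_{\mathbb C[T]}M\big).$$

Let $P$ be $\bar\partial$, or $p(-\partial)$ for a nonzero polynomial $p$. Convolution with a fundamental solution of $P$ is a continuous map $\mathcal D_K\to C^\infty(\mathbb C)$ sending $Pf$ to $f$. So $P$ is injective with closed range on $\mathcal D_K$. Moreover,
$$f\in\mathcal D(U),\ Pf\in\mathcal D_K\quad\Longrightarrow\quad f\in\mathcal D_K.\tag{14}$$
Indeed, $f$ is real analytic on $U\setminus K$ by ellipticity. It vanishes on a nonempty open subset of each component, because no component lies in $\operatorname{supp}f$.

Each $M$ is a finite sum of cyclic modules. So the terms of $\mathcal L_{K,M}$ are finite sums of the nuclear Fréchet spaces $\mathcal D_K$ and $\mathcal D_K/p(-\partial)\mathcal D_K$. By (F1), they are the cokernels in $\mathsf{CVS}$ of $\partial+T$ on $\mathcal D_K\otimes M$.

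Enlarging $M$ gives injective maps, because $\mathcal D_K$ is torsion free and hence flat over $\mathbb C[T]$. Enlarging $K$ gives injective maps by (14). Colimits commute with cokernels and with $\hat\otimes$. By (F2), the complex $S^p=(\mathrm{Sym}^p(\mathcal L(U)[1]),\bar\partial)$ is therefore the directed union of the complexes $S^p_{K,M}=\mathrm{Sym}^p(\mathcal L_{K,M}[1])$. Every bounded subset of $S^p$ is bounded in one of them.

**Step 2: the complexes $\mathcal L_{K,M}$.** On a free summand of $M$, the differential is injective with closed range.

Suppose instead that $M$ is torsion, hence finite dimensional. On $\mathcal D_K\otimes M$, multiplication by $e^{zT}$ commutes with $\bar\partial$ and conjugates $\partial+T$ to the injective operator $\partial$. Hence
$$H^i(\mathcal L_{K,M})\cong H^{i+1}(\Omega_K^\bullet)\otimes M,$$
where $\Omega_K^\bullet$ is the de Rham complex of forms supported in $K$. The flow of a vector field pointing inward along $\partial K$ shows that $\Omega_c^\bullet(K^\circ)\to\Omega_K^\bullet$ is a homotopy equivalence. So these cohomology groups are finite dimensional. In particular the differential has closed range.

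Thus, for every $M$, the kernel $Z_{K,M}$ of $\bar\partial$ is finite dimensional, and its cokernel $Q_{K,M}$ is a nuclear Fréchet space. Passing to the union gives
$$Z:=Z(U)\cong H^1_c(U;\mathbb C)\otimes L_{\rm tor},$$
with the fine bornology. Every element of $Z$ is represented in $\mathcal D(U)\otimes L_{\rm tor}$.

**Step 3: the associated graded statement.** Apply (F3) and take coinvariants of the symmetric group. This gives
$$H_j(S^p_{K,M})=\Lambda^jZ_{K,M}\otimes\mathrm{Sym}^{p-j}Q_{K,M},\tag{15}$$
where negative symmetric powers are zero. Fix $n$, and consider multiplication
$$\Lambda^nZ_{K,M}\otimes S^{p-n}_{K,M}\longrightarrow S^p_{K,M},$$
with $\Lambda^nZ_{K,M}$ in homological degree $n$. By (15), it is bijective on $H_n$ and surjective on $H_{n+1}$. Its source vanishes below degree $n$. So its mapping cone is exact in degrees $n$ and $n+1$, and b-exact there by (F1). By Step 1, the cone of $\Lambda^nZ\otimes S^{p-n}\to S^p$ is also b-exact in these two degrees.

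**Step 4: the full differential.** If $p(T)a=0$, then $p(-\lambda)[a_\lambda b]=0$ and $p(-\lambda)\omega_\lambda(a,b)=0$. So torsion elements are central, also in $\hat L$. Hence $Z$ consists of central cocycles, and multiplication
$$m:\Lambda^nZ\otimes C(U)\longrightarrow C(U)$$
is a chain map. Here $C$ may denote any of the three envelopes.

Filter the cone of $m$ by symmetric degree, giving $c$ degree $0$. The bracket and cocycle terms lower this degree. The graded pieces are therefore direct sums of copies of the cones in Step 3.

Take a bounded set of cycles of degree $n$ or $n+1$ in the cone of $m$. It lies in symmetric degree at most $p$, for some $p$. Its top components form a bounded set of cycles in the graded piece, so they have a bounded set of primitives there. Subtracting the full boundaries of these primitives leaves a bounded set of cycles of symmetric degree less than $p$. By induction, the cone of $m$ is b-exact in degrees $n$ and $n+1$.

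Exactness in these two degrees shows that the bounded map
$$\Lambda^nZ\otimes(C_0/dC_1)\longrightarrow\ker(d|_{C_n})/dC_{n+1}$$
is bijective. The b-exactness in degree $n$ shows that its inverse is bounded. Now divide both sides by the closure of zero. This operation commutes with direct sums, hence with tensoring by $\Lambda^nZ$. We obtain $\Lambda^nZ\otimes H_0\cong H_n$. ∎

### Proof of Theorem A(4)

If $L$ is free, then $Z=0$. So Step 4 gives b-exactness in positive degrees.

For degree $0$, use only the submodules $M$ generated by finite subsets of a basis of $L$. By (14) for $\bar\partial$, the transition maps between the $Q_{K,M}$ are injective. By (15) and (F2), so are those between the $H_0(S^p_{K,M})$. A bounded set of degree-zero boundaries in $S^p$ therefore consists of boundaries in a single $S^p_{K,M}$. By (F1), it has a bounded set of primitives.

Now take a bounded subset of $dC_1$, of symmetric degree at most $p$. Every $S^{p'}$ is exact in degree $1$. So a primitive of symmetric degree $p'>p$ can be changed by a boundary to have lower degree. Hence each element of our set has a primitive of degree at most $p$, and its top component is a boundary in the graded piece. Lift these top components boundedly, subtract, and induct on $p$. This gives a bounded set of primitives.

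Thus $dC_1$, with the subspace bornology, is isomorphic to the complete space $C_1/\ker d$. It is therefore closed in $C_0$. So $H_0=C_0/dC_1$, and the augmented complex is b-exact. ∎

### Proofs of the corollaries

*Corollary B.* Since $H^1_c(D_r)=0$ for $0<r\le\infty$, Theorem A identifies $H_\bullet$ and $H^\omega_\bullet$ on discs with $\mathbf FV(L)$ and $\mathbf FV(\hat L)$, compatibly with all structure maps. The conditions for extraction, and the resulting vertex algebra, involve only discs and the unit. So Proposition 3.2 gives the first assertion. If $L$ is nonnegatively graded, so are $V(L)$ and $V(\hat L)$, which gives (ii).

A nonnegatively graded torsion-free $\mathbb C[T]$-module is freely generated by any graded complement of the image of $T$. So $(*)$ is equivalent to $L_{\rm tor}=0$. By (1), the unit gives a nonzero class in $H_0(U)$. Also $H^1_c(U)\neq0$ for an annulus $U$. The last assertion now follows from Theorem A(3). ∎

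*Corollary C.* For $L=\mathbb C[T]\otimes\mathfrak g$, the dg Lie algebra $\mathcal L(U)$ is $\Omega_c^{0,\bullet}(U)\otimes\mathfrak g$. For the centerless Virasoro conformal algebra with generator $\mathsf L$, the map $f\otimes\mathsf L\mapsto-f\partial_z$ identifies $\mathcal L(U)$ with $\Omega_c^{0,\bullet}(U,T^{1,0})$. The cocycles $\lambda\kappa(a,b)$ and $\lambda^3/12$ give the cocycles of [CG] and [W], up to the normalization of $c$. The corresponding $V^{\omega,\ell}$ are the universal affine vertex algebra $V^{\ell\kappa}(\mathfrak g)$ and the universal Virasoro vertex algebra of central charge $\ell$. Apply Theorem A(2) and (4). ∎

**Remark 7.1.** Regard objects of $\mathsf{CVS}$ as differentiable vector spaces, using the smooth maps of §1.1. Then the resolutions in Corollary C are also quasi-isomorphisms of differentiable complexes.

To see this, take a smooth family of cycles in the augmented complex. After multiplying by a cutoff, it is a smooth map from a torus into a Banach space $X_B$. It equals $\sum_k\lambda_ke^{ik\cdot t}x_k$, with $(\lambda_k)$ rapidly decreasing and $\{x_k\}$ a bounded set of cycles. Choose a bounded set of primitives $y_k$. Then $\sum_k\lambda_ke^{ik\cdot t}y_k$ is a smooth primitive.

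So the differentiable form of Bruegmann's conjecture holds for this smooth structure on $\mathbf FV(U)$. We make no claim for weaker notions of smoothness.
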